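\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vv}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Virasoro Correlation Functions from Free Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hurley and Tuite expressed the genus one $n$-point function of the Virasoro vector of a vertex operator algebra as a sum over partial permutations. We give a short proof of their theorem, for every central charge and every module. Cyclicity of the trace reduces it to the case of free bosons, where the partial permutations are the pairings in Wick's rule. The genus zero formula follows on setting $q=0$.
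\end{abstract}

\section{Introduction}
Every Vertex Operator Algebra (VOA) carries a representation of the Virasoro algebra of some central charge $C$, e.g.\ \cite{FLM}, \cite{LL}. Hurley and Tuite \cite{HT} found closed formulas for the $n$-point functions of the Virasoro vector as sums over graphs. The graphs encode derangements on the sphere and partial permutations on the torus. This paper gives a simpler proof of the torus formula, which is their main result (Theorem~3.6 of \cite{HT}).

The proof in \cite{HT} is an induction based on Zhu recursion \cite{Z}. The graphs are sorted into five types, and the terms of the recursion are regrouped to match them by means of a non-linear differential equation for the Weierstrass function. That equation is derived in turn from the heat equation for $\theta_1$. The later formulas at genus two \cite{GT} and at general genus \cite{TW} also rest on Zhu recursion, and Leitner \cite{Le} obtains related graph expansions on hyperelliptic surfaces inductively.

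Here we observe that both sides of the formula depend polynomially on $C$ and linearly on derivatives of the character, with coefficients that are the same for all modules. It is therefore enough to check it on Fock spaces, where the graphs can be read off directly. No differential equation and no case analysis of graphs is needed. We quote only two textbook facts: the Fourier series of the Weierstrass function and the oscillator representation of the Virasoro algebra.

The ingredients have precedents. The closest is the work of Zhao \cite[Section~5]{Zha}, who computes genus zero correlation functions for VOAs attached to Jordan algebras by using free fields at integer level and then interpolating. That Virasoro traces are given by universal differential operators acting on the character is well known, e.g.\ \cite{Z}, \cite{MNRT}. Our derivation of Wick's rule for traces is Gaudin's \cite{G}, and the free boson torus functions were determined by Mason and Tuite \cite{MT}. The same directed cycles and paths describe the moments of the complex noncentral Wishart distribution \cite{KN}, and isotropic pairs of bosons are used for Heisenberg correlation functions in \cite{T}. What we add is the use of these ideas to prove the genus one theorem, by interpolating in the lowest weight as well as in the central charge.

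Section~\ref{sec:one} opens with the definitions and with Proposition~\ref{prop:univ}, which describes how a Virasoro trace depends on the module. The graph formula is then proved as Theorem~\ref{thm:main}, and we deduce its other two forms given in \cite{HT}. In Section~\ref{sec:zero} we recover the genus zero formula.

\section{Genus One Virasoro Correlation Functions}
\label{sec:one}

\subsection{Elliptic functions}
Write $q_z=e^z$, $q=e^{2\pi i\tau}$ and $\partial=q\,\partial_q$. Let $\eta(q)=q^{1/24}\prod_{k\ge1}(1-q^k)$ and
\begin{equation}\label{E2}
E_2(q)=-\frac1{12}+2\sum_{k\ge1}\frac{kq^k}{1-q^k}=-2\,\partial\log\eta(q).
\end{equation}
For the Weierstrass function $\wp$ with periods $2\pi i$ and $2\pi i\tau$, the even function $P_2=\wp+E_2$ has the classical Fourier expansion \cite[Chapter~4]{La}
\begin{equation}\label{P2}
P_2(z,q)=\sum_{m\neq0}\frac{m\,q_z^{\,m}}{1-q^m},\qquad |q|<|q_z|<1.
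\end{equation}
Given $z_1,\ldots,z_n$, define a symmetric matrix $W$ by
\begin{equation}\label{W}
W_{ii}=E_2(q),\qquad W_{ij}=W_{ji}=P_2(z_j-z_i,q)\quad (i<j).
\end{equation}

We work with formal series, always expanding $(1-q^m)^{-1}$ in $\CC[[q]]$. Put $t_i=q_{z_{i+1}-z_i}$ for $i<n$ and $t_n=q\,q_{z_1-z_n}$, so that $q=t_1\cdots t_n$. For $z=z_j-z_i$ with $i<j$, the $m$th term of \eqref{P2} is a power series in $t_1,\ldots,t_n$ of order at least $|m|$. Hence the series $W_{ij}$ may be multiplied term by term. In any such product, the coefficient of a monomial in the $q_{z_i}^{\pm1}$ lies in $\CC[[q]]$.

\subsection{Virasoro traces}
By a \emph{module} we mean a complex vector space $M$ with operators $L_m$, $m\in\ZZ$, obeying
\begin{equation}\label{Vir}
[L_m,L_k]=(m-k)L_{m+k}+\frac{C}{12}(m^3-m)\delta_{m+k,0}
\end{equation}
for some $C\in\CC$, such that $M=\bigoplus_{k\ge0}M_{h+k}$ for some $h\in\CC$, where $\dim M_w<\infty$ and $L_0=w$ on $M_w$. A VOA is an example, and any ordinary module for a VOA is a direct sum of examples. For a homogeneous operator $X$ on $M$ let
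\[
\langle X\rangle=\eta(q)^C\,\Tr_M\left(Xq^{L_0-C/24}\right)\in q^h\CC[[q]],
\qquad \Theta_M=\langle 1\rangle .
\]
The trace is zero if $X$ has non-zero degree. The normalized genus one Virasoro $n$-point function is
\[
\Gamma_n(z_1,\ldots,z_n;q)=\langle T(z_1)\cdots T(z_n)\rangle,
\qquad T(z)=\sum_{m\in\ZZ}L_mq_z^{-m}-\frac{C}{24}.
\]
For a VOA with conformal vector $\omega$ we have $T(z)=Y(q_z^{L_0}\tilde\omega,q_z)$, where $\tilde\omega=\omega-\frac{C}{24}\vv$. Thus $\Gamma_n$ and $\Theta_M$ are the functions so named in \cite{HT}.

Suppose that $A$ lowers weights by $m$ and $X$ raises them by $m$. Then $\Tr_{M_w}(XA)=\Tr_{M_{w-m}}(AX)$, so that $\langle XA\rangle=q^m\langle AX\rangle$ and
\begin{equation}\label{cyc}
\langle AX\rangle=\frac{1}{1-q^m}\langle[A,X]\rangle\qquad(m\neq0).
\end{equation}
If $X$ has any other degree then both sides vanish. Differentiating $\langle X\rangle$ and using \eqref{E2} also gives
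\begin{equation}\label{L0}
\langle L_0X\rangle=\left(\partial+\frac C2E_2+\frac C{24}\right)\langle X\rangle .
\end{equation}

Call a quantity defined for all modules $M$ \emph{universal} if it is a finite sum
\begin{equation}\label{univ}
\sum_{j,k\ge0}f_{jk}(q)\,C^j\,\partial^k\Theta_M,
\end{equation}
where the series $f_{jk}\in\CC[[q]]$ are the same for all modules of all central charges.

\begin{proposition}\label{prop:univ}
Each $\langle L_{m_1}\cdots L_{m_n}\rangle$ is universal. Hence so is the coefficient of each monomial $q_{z_1}^{-m_1}\cdots q_{z_n}^{-m_n}$ in $\Gamma_n$.
\end{proposition}

\begin{proof}
Use induction on $n$, starting from $\langle1\rangle=\Theta_M$. The form \eqref{univ} is preserved by $\partial$ and by multiplication by $C$ or by a series in $\CC[[q]]$. If $m_1=0$, apply \eqref{L0}. Otherwise apply \eqref{cyc}: by \eqref{Vir}, the commutator $[L_{m_1},L_{m_2}\cdots L_{m_n}]$ is a fixed combination of products of fewer than $n$ modes, with coefficients polynomial in $C$.
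\end{proof}

\subsection{Virasoro graphs}
An \textit{order $n$ Virasoro graph} $\G$ is a directed graph on $\{1,\ldots,n\}$, loops allowed, with at most one edge entering and at most one edge leaving each vertex. Each component is a directed cycle or a directed path. Following \cite{HT} we call the paths, including isolated vertices, \emph{necklaces}. If $\G$ has $K$ cycles and $N$ necklaces, its weight is
\begin{equation}\label{weight}
W(\G)=\left(\frac C2\right)^{K}\Big(\prod_{i\to j}W_{ij}\Big)\,\partial^{N}\Theta_M,
\end{equation}
with one factor $W_{ij}$ for each edge. For $n=1$ the graphs are an isolated vertex and a loop. Their weights add up to $(\partial+\frac C2E_2)\Theta_M$, which equals $\Gamma_1$ by \eqref{L0}. In general we have:

\begin{thm}[Hurley--Tuite]\label{thm:main}
For every module $M$ and every $n\ge1$,
\begin{equation}\label{main}
\Gamma_n(z_1,\ldots,z_n;q)=\sum_{\G}W(\G),
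\end{equation}
where $\G$ runs over the order $n$ Virasoro graphs.
\end{thm}

\begin{proof}
\textbf{Reduction to free bosons.}
Fix an integer $r\ge1$ and $\lambda\in\CC$. Take modes $a^\mu_m,b^\mu_m$, with \emph{colour} $\mu\in\{1,\ldots,r\}$ and \emph{index} $m\in\ZZ$, whose only non-zero brackets are
\[
[a^\mu_m,b^\mu_{-m}]=[b^\mu_m,a^\mu_{-m}]=m .
\]
They act on the Fock space $F$ of polynomials in the modes of negative index, where modes of positive index annihilate $1$ and every mode of index zero acts as $\lambda$. The standard oscillator construction, e.g.\ \cite{FLM}, \cite{LL}, written in an isotropic basis, states that
\[
L_m=\sum_{\mu=1}^r\ \sum_{k+l=m}{:}a^\mu_kb^\mu_l{:}
\]
satisfies \eqref{Vir} with $C=2r$. Here ${:}a^\mu_kb^\mu_l{:}$ means $b^\mu_la^\mu_k$ if $k>0$ and $a^\mu_kb^\mu_l$ otherwise. The vector $1$ has weight $h=r\lambda^2$, and a mode of index $m$ lowers weights by $m$. Hence $\Tr_F\,q^{L_0}=q^h\prod_{k\ge1}(1-q^k)^{-2r}$, that is,
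\[
\Theta_F=q^h .
\]

Take the coefficient of any monomial in the $q_{z_i}^{\pm1}$ in the difference of the two sides of \eqref{main}. By Proposition~\ref{prop:univ} and \eqref{weight} it has the form \eqref{univ}. If \eqref{main} holds for every $F$, then
\[
\sum_{j,k}f_{jk}(q)\,(2r)^jh^k=0\qquad\text{for all } r\ge1 \text{ and } h\in\CC .
\]
A polynomial vanishing on a product of two infinite sets is zero. So every $f_{jk}$ vanishes, and \eqref{main} holds for every $M$. We may therefore assume that $M=F$.

\medskip\noindent\textbf{Wick's rule.}
Let $x_1,\ldots,x_p$ be modes, with $x_1$ of index $m$. If $m=0$ then $x_1$ is the scalar $\lambda$. Otherwise \eqref{cyc} gives
\[
\langle x_1\cdots x_p\rangle=\sum_{s=2}^p\frac{[x_1,x_s]}{1-q^m}\,\langle x_2\cdots x_{s-1}x_{s+1}\cdots x_p\rangle .
\]
By induction, $q^{-h}\langle x_1\cdots x_p\rangle$ is a sum over all \emph{pairings}, i.e.\ sets of disjoint pairs of positions, of the product of the following values:
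\begin{itemize}
\item $m/(1-q^m)$ for a pair which reads $a^\mu_m,b^\mu_{-m}$ or $b^\mu_m,a^\mu_{-m}$ from left to right with $m\ne0$, and $0$ for any other pair;
\item $\lambda$ for an unpaired mode of index zero, and $0$ for any other unpaired mode.
\end{itemize}
The pairings that contain a given adjacent pair $\{s,s+1\}$ correspond to the pairings of the word with $x_sx_{s+1}$ deleted. So replacing $x_sx_{s+1}$ by $x_sx_{s+1}-\gamma$, for a scalar $\gamma$, simply subtracts $\gamma$ from the value of that pair. The same holds for several disjoint adjacent pairs at once.

\medskip\noindent\textbf{Pairings are Virasoro graphs.}
Since $C/24=r/12$, on $F$ we have
\[
T(z)=\sum_{\mu=1}^r\sum_{k,l\in\ZZ}\left(a^\mu_kb^\mu_l-\gamma_k\delta_{k+l,0}\right)q_z^{-k-l},
\qquad
\gamma_k=\begin{cases}k&k>0,\\ \frac1{12}&k=0,\\ 0&k<0.\end{cases}
\]
For fixed $k+l$, only finitely many summands act non-trivially on a given weight space. We may thus apply Wick's rule to $\langle T(z_1)\cdots T(z_n)\rangle$ term by term.

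Only pairings that join $a$'s to $b$'s contribute. Draw an edge $i\to j$ when the $a$ in $T(z_i)$ is paired with the $b$ in $T(z_j)$. Each term of $T(z_i)$ supplies one $a$ and one $b$, so this is a bijection between such pairings and order $n$ Virasoro graphs.

Fix a graph $\G$ and sum over indices and colours. An edge in either direction between vertices $i<j$ gives
\[
\sum_{m\ne0}\frac{m}{1-q^m}\,q_{z_i}^{-m}q_{z_j}^{m}=W_{ij},
\]
and a loop at $i$ gives
\[
-\gamma_0+\sum_{k\ne0}\left(\frac{k}{1-q^k}-\gamma_k\right)
=-\frac1{12}+\sum_{k\neq0}\frac{|k|\,q^{|k|}}{1-q^{|k|}}=W_{ii}.
\]
The colour must be constant on each component, which leaves $r$ choices per component. A cycle has no unpaired modes, so it carries the factor $r=C/2$. A necklace has one unpaired $a$ and one unpaired $b$, so it carries the factor $r\lambda^2=h$. Altogether $\G$ contributes
\[
\left(\frac C2\right)^K\Big(\prod_{i\to j}W_{ij}\Big)\,h^Nq^h
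\]
to $\Gamma_n$. This is $W(\G)$, because $h^Nq^h=\partial^N\Theta_F$.
\end{proof}

\begin{remark}
No convergence of the character was assumed. Inside the disc where $\Theta_M$ converges, \eqref{main} shows that $\Gamma_n$ converges when all $|t_i|<1$, and that it continues to a symmetric elliptic function of $z_1,\ldots,z_n$.
\end{remark}

\begin{remark}
As a check, for $n=2$ equations \eqref{cyc} and \eqref{L0} give directly
\[
\Gamma_2=\Big(\partial+\frac C2E_2\Big)^2\Theta_M
+\sum_{m\ne0}\frac{q_{z_2-z_1}^{\,m}}{1-q^m}\Big(2m\,\partial+CmE_2+\frac{C}{12}m^3\Big)\Theta_M .
\]
Comparison with the seven graphs of order two yields $P_2^2=\partial E_2+2E_2P_2+\frac16\partial_z^2P_2$. This identity is one of the inputs to the proof in \cite{HT}, whereas here it is a consequence.
\end{remark}

\subsection{Partial permutations and permutations}
The edges of a Virasoro graph define an injective partial map of $\{1,\ldots,n\}$ to itself, and conversely. Hence the polynomial
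\[
\mathrm{pperm}_{\alpha\beta}\,W=\sum_{\G}\alpha^N\beta^K\prod_{i\to j}W_{ij}
\]
is the extended partial permanent of \cite{HT}. Let $\mathcal{L}$ be the linear map that replaces $\alpha^k$ by $\partial^k\Theta_M$. Then \eqref{main} reads $\Gamma_n=\mathcal{L}(\mathrm{pperm}_{\alpha\frac C2}W)$, which is Theorem~3.7 of \cite{HT}. Their Theorem~3.8 is the following sum over the symmetric group $\Sigma_n$, in which we have written out their truncated cycle weights.

\begin{thm}
With $\sigma$ running over the cycles of $\pi$,
\[
\Gamma_n=\mathcal{L}\sum_{\pi\in\Sigma_n}\prod_{\sigma}
\Bigg(\frac C2\prod_{i\in\sigma}W_{i\pi(i)}
+\alpha\sum_{j\in\sigma}\ \prod_{i\in\sigma\setminus\{j\}}W_{i\pi(i)}\Bigg).
\]
\end{thm}

\begin{proof}
A term in the expanded sum is a permutation with at most one edge deleted from each cycle. This is a Virasoro graph $\G$, and $\mathcal{L}$ sends the term to $W(\G)$. Each $\G$ occurs exactly once, since $\pi$ is recovered by closing up every necklace. Now apply Theorem~\ref{thm:main}.
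\end{proof}

\section{Genus Zero Virasoro Correlation Functions}
\label{sec:zero}
Let $V=\bigoplus_{k\ge0}V_k$ be a VOA with $V_0=\CC\vv$, and let $\vv'$ be the functional dual to $\vv$. With $Y(\omega,x)=\sum_mL_mx^{-m-2}$, put
\[
G_n^{(0)}(x_1,\ldots,x_n)=\vv'\big(Y(\omega,x_1)\cdots Y(\omega,x_n)\vv\big).
\]
The constant term in $q$ of Theorem~\ref{thm:main} gives Theorems~2.3 and~2.4 of \cite{HT}:

\begin{thm}
As an expansion in the domain $|x_1|>\cdots>|x_n|$,
\[
G_n^{(0)}(x_1,\ldots,x_n)=\sum_{\phi}\left(\frac C2\right)^{K(\phi)}\prod_{i=1}^n\frac1{(x_i-x_{\phi(i)})^2},
\]
where $\phi$ runs over the derangements of $\{1,\ldots,n\}$ and $K(\phi)$ counts the cycles of $\phi$.
\end{thm}

\begin{proof}
Put $x_i=q_{z_i}$, so that $x_i^2Y(\omega,x_i)=T(z_i)+\frac C{24}$. Then $x_1^2\cdots x_n^2\,G^{(0)}_n$ is the coefficient of $q^0$ in
\[
\Big\langle\Big(T(z_1)+\frac C{24}\Big)\cdots\Big(T(z_n)+\frac C{24}\Big)\Big\rangle
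\]
for $M=V$. Expand the product and apply Theorem~\ref{thm:main} to each term, recording each chosen constant $\frac C{24}$ as a loop at the corresponding vertex. The result is the graph sum \eqref{main} with the factor $\frac C2E_2$ of each loop replaced by $\frac C2E_2+\frac C{24}=O(q)$. Since $\Theta_V=1+O(q)$, graphs with a necklace are also $O(q)$. Only derangements remain at $q=0$, where \eqref{P2} gives $W_{ij}=x_ix_j/(x_i-x_j)^2$ for $i\neq j$. For each derangement the numerators multiply to $x_1^2\cdots x_n^2$, and we cancel this factor.
\end{proof}

\end{document}
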